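\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3.1cm]{geometry}
\usepackage{hyperref}

\newtheorem{main-theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\ve}{V^{\mathrm{B}}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[The Born approximation via the Riccati equation]{The Born approximation in the radial Calder\'on problem via the Riccati equation}
\author{Claude}
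\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daud\'e, Maci\`a, Mero\~no and Nicoleau proved that the eigenvalues of the Dirichlet to Neumann map of a radial potential, minus those of the zero potential, are the moments of a function called the Born approximation. Their proof rests on the theory of Simon's $A$-amplitude. We give a short, self-contained proof of the full theorem, with the same class of potentials and the same range of moments. It consists in solving the Riccati equation in a convolution algebra by one application of the contraction principle, and uses no spectral theory. The same equation and Gr\"onwall's inequality give their uniqueness and stability theorems, and improve the local H\"older estimate to a two-sided Lipschitz estimate.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and the setting}
Let $\IB^d$ be the unit ball of $\R^d$, $d\ge2$, and write $\omega:=|\IS^{d-1}|$ and $\nu:=(d-2)/2$. The Calder\'on problem asks to recover a potential $V$ from the Dirichlet to Neumann (DtN) map $\Lambda_V$ of $-\Delta+V$. For radial $V$, this map acts on spherical harmonics of degree $k\in\N_0$ as multiplication by a number $\lambda_k[V]$, and $\lambda_k[0]=k$. The derivative of $V\mapsto\lambda_k[V]$ at $V=0$ in the direction $F$ is the moment
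\[
\sigma_k[F]:=\frac1\omega\int_{\IB^d}F(x)|x|^{2k}\,dx .
\]
A \emph{Born approximation} of $V$ is a radial function $\ve$ whose linearized data equal the true data of $V$, that is, $\sigma_k[\ve]=\lambda_k[V]-k$. Daud\'e, Maci\`a, Mero\~no and Nicoleau \cite{DMMN24} showed that $\ve$ exists and that it determines $V$ in a stable way. Our purpose is to give a simpler proof of these results.

We keep the setting of \cite{DMMN24}. The class $\cV_d$ consists of the real radial functions $V=q(|\cdot|)$ with
\[
\norm{V}_{\cV_d}:=\sup_{j\in\N_0}\int_{2^{-j-1}<|x|<2^{-j}}|V(x)|\,|x|^{2-d}\,dx<\infty .
\]
It contains, for instance, the critical potentials $c|x|^{-2}$. For $V\in\cV_d$ put
\begin{equation}\label{e:beta}
\beta_V:=\frac2\omega\max\Big(\sqrt{6\omega\norm{V}_{\cV_d}},\;3e\norm{V}_{\cV_d}\Big),\qquad k_V:=\beta_V-\nu .
\end{equation}
Since $\Lambda_V$ need not exist in this generality, $\lambda_k[V]$ is defined through the radial problem
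\begin{equation}\label{e:radial}
u''+\frac{d-1}{r}u'=\Big(\frac{k(k+d-2)}{r^2}+q\Big)u,\qquad u(1)=1,\qquad \int_0^1|u|^2r^{d-3}\,dr<\infty ,
\end{equation}
where $u'$ is locally absolutely continuous on $(0,1]$. One sets $\lambda_k[V]:=u'(1)$ if \eqref{e:radial} has exactly one solution, and $\lambda_k[V]:=k$ otherwise. We shall see that the first case occurs for every $k>k_V$. The convention used for the finitely many other indices plays no role in our proofs.

\subsection{Existence of the Born approximation}
Elements of $\cE'(\IB^d)+L^1_\rad(\IB^d)$ are extended by zero and regarded as compactly supported distributions on $\R^d$. For $f\in\cE'(\R^d)$ we write $\sigma_k[f]:=\omega^{-1}\langle f,|x|^{2k}\rangle$, and we call $f$ radial if it is invariant under rotations. The main result is \cite[Theorem~1]{DMMN24}.

\begin{main-theorem}[Existence]\label{t:existence}
Let $d\ge2$, $V\in\cV_d$ and $k_0:=\lfloor k_V\rfloor+1$.
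\begin{enumerate}[i)]
\item There is a unique radial function $\ve\in L^1(\IB^d,|x|^{2k_0}dx)$ such that
\[
\sigma_k[\ve]=\lambda_k[V]-k\qquad\text{for all } k\in\N_0 \text{ with } k\ge k_0 .
\]
\item There is a unique radial distribution $\ve_r\in\cE'(\IB^d)+L^1_\rad(\IB^d)$ such that
\[
\sigma_k[\ve_r]=\lambda_k[V]-k\qquad\text{for all } k\in\N_0 .
\]
\end{enumerate}
Moreover, $\ve_r=\ve$ on $\IB^d\setminus\{0\}$.
\end{main-theorem}

In the variable $t=-\log|x|$, part i) says that the Weyl function of a Schr\"odinger operator on the half-line is, up to its leading term, the Laplace transform of a function $A$, the $A$-amplitude. This is where the difficulty lies, and \cite{DMMN24} quotes it from \cite{Sim99,AMR07}. Simon \cite{Sim99} constructs $A$ for integrable potentials. He expands the resolvent, writes the $n$-th term as an integral over a polyhedron in $\R^{2n-1}$, and estimates the sections of that polyhedron; see also \cite{GS00}. Avdonin, Mikhaylov and Rybkin \cite{AMR07} reach the class needed here through a Goursat problem for the wave equation and factorial bounds for iterated kernels. Mikhaylov and Mikhaylov \cite{MM26} recently obtained the Weyl solution itself along those lines. Extensions of Theorem~\ref{t:existence} to conductivities and to nonzero energy appear in \cite{DMMN25,MMS25,CMMS26}.

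We instead \emph{define} the amplitude as the solution of
\begin{equation}\label{e:A}
A_s=Q_s-\int_0^\infty\tau_y(A_{s+y}*A_{s+y})\,dy,\qquad s\ge0 ,
\end{equation}
where $Q$ is the potential on the half-line, $Q_s=Q(s+\cdot)$, and $\tau_y$ is the right shift. In an exponentially weighted $L^1$ space the right-hand side is a contraction. The Laplace transform of \eqref{e:A} is the Riccati equation, so the fixed point gives the solution of \eqref{e:radial} by a quadrature. No series has to be estimated, and we need no pointwise bound on $A$, no limit point theory and no analytic continuation. Part ii) then follows from an explicit formula.

The ingredients have a history. Equation \eqref{e:A} is an integrated form of Simon's $A$-equation \cite[(1.28) and Section~6]{Sim99}. Simon derives it after constructing $A$ and uses it to pass from $A$ to $Q$; its solvability in that direction is studied in \cite{Zha06}. Iterating the Riccati equation at a fixed spectral parameter is a classical way to compute Weyl functions \cite{Har87}. Riccati equations in function spaces underlie the layer stripping methods of \cite{Syl92,SWG96}, and exponential weights are a standard tool for nonlinear convolution equations \cite{WJ95}. Our contribution is the observation that \eqref{e:A}, solved in the direction from $Q$ to $A$, proves Theorem~\ref{t:existence} on the whole class $\cV_d$.

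\subsection{Stable recovery of the potential}
The same equation controls the map $\ve\mapsto V$. For $0<b<1$ let $U_b:=\{b<|x|<1\}$.

\begin{main-theorem}[Uniqueness]\label{t:uniqueness}
Let $V_1,V_2\in\cV_d$ and $0<b<1$. Then $\ve_1=\ve_2$ on $U_b$ if and only if $V_1=V_2$ on $U_b$.
\end{main-theorem}

\begin{main-theorem}[Local stability]\label{t:local}
Let $0<b<1$ and $N>0$. There is $C=C_{d,N,b}$ such that all $V_1,V_2\in\cV_d$ with $\norm{V_j}_{L^1(U_b)}\le N$ satisfy
\[
C^{-1}\norm{\ve_1-\ve_2}_{L^1(U_b)}\le\norm{V_1-V_2}_{L^1(U_b)}\le C\norm{\ve_1-\ve_2}_{L^1(U_b)} .
\]
\end{main-theorem}

\begin{main-theorem}[Global stability]\label{t:global}
Let $d/2<p<\infty$, $p':=p/(p-1)$ and $M>0$. There is $C=C_{d,M,p}$ such that all $V_1,V_2\in L^p_\rad(\IB^d;\R)$ with
\begin{equation}\label{e:apriori}
\norm{V_j}_{L^p(\IB^d)}<\frac{\omega^{1/p}}{4}\,\frac{p-d/2}{p-1}\,M,\qquad j=1,2,
\end{equation}
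satisfy
\[
\norm{V_1-V_2}_{L^1(\IB^d)}\le C\Big(\int_{\IB^d}|\ve_1-\ve_2|\,|x|^{M+2-d}\,dx\Big)^{\alpha},\qquad \alpha:=\frac{d}{d+2Mp'} ,
\]
and the integral on the right is finite.
\end{main-theorem}

These statements contain Theorems 2, 3 and 4 of \cite{DMMN24}. The local estimate there has exponent $p/(2p-1)$ and assumes an $L^p$ bound with $p>1$. Both estimates there also assume that $\ve_1-\ve_2$ is small. The first inequality in Theorem~\ref{t:local} follows as well from \cite[Theorem~2.1]{Sim99}. We do not revisit the other results of \cite{DMMN24}, which concern the pointwise behavior of $\ve-V$, a reconstruction algorithm and a partial characterization of DtN maps.

\subsection{Structure of the paper}
Section~\ref{s:direct} constructs $\ve$, and Section~\ref{s:reg} completes the proof of Theorem~\ref{t:existence}. Theorems~\ref{t:uniqueness}--\ref{t:global} are deduced in Section~\ref{s:stability}.

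\section{The direct problem and the Riccati equation}\label{s:direct}

In this section we prove the existence statement of Theorem~\ref{t:existence}(i).

\subsection{Reduction to the half-line}
To a radial function $F=F_0(|\cdot|)$ we associate $F^\flat(t):=e^{-2t}F_0(e^{-t})$, $t>0$. Polar coordinates give, for $k\in\R$ and $0<a\le\infty$,
\begin{equation}\label{e:change}
\frac1\omega\int_{e^{-a}<|x|<1}F(x)|x|^{2k}\,dx=\int_0^aF^\flat(t)e^{-2(k+\nu)t}\,dt ,
\end{equation}
provided that $F\ge0$ or that one side converges absolutely. With $Q:=V^\flat$, $\kappa:=k+\nu$ and $v(t):=e^{-\nu t}u(e^{-t})$, problem \eqref{e:radial} is equivalent to
\begin{equation}\label{e:half}
v''=(\kappa^2+Q)v,\qquad v(0)=1,\qquad v\in L^2(0,\infty),
\end{equation}
and $u'(1)=-\nu-v'(0)$.

\subsection{Construction of the amplitude}
For $\beta>0$ let $L_\beta$ be the Banach space of real functions on $(0,\infty)$, extended by zero to the left, with norm
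\[
\norm{f}_\beta:=\int_0^\infty|f(t)|e^{-2\beta t}\,dt .
\]
The convolution and the shift $\tau_yf:=f(\cdot-y)$, $y\ge0$, satisfy
\begin{equation}\label{e:algebra}
\norm{f*g}_\beta\le\norm{f}_\beta\norm{g}_\beta,\qquad \norm{\tau_yf}_\beta=e^{-2\beta y}\norm{f}_\beta .
\end{equation}
For $\kappa\ge\beta$, the functional $\cL_\kappa f:=\int_0^\infty f(t)e^{-2\kappa t}\,dt$ has norm at most one on $L_\beta$, and
\begin{equation}\label{e:laplace}
\cL_\kappa\big(\tau_y(f*g)\big)=e^{-2\kappa y}\,(\cL_\kappa f)(\cL_\kappa g).
\end{equation}
For $s\ge0$ we write $Q_s(t):=Q(s+t)$, $t>0$.

\begin{proposition}\label{p:A}
Let $\beta>0$ and $Q\in L_\beta$, and suppose that $R\ge0$ satisfies
\begin{equation}\label{e:small}
2\sup_{s\ge0}\norm{Q_s}_\beta\le R<\beta .
\end{equation}
Then \eqref{e:A} has a continuous solution $s\mapsto A_s\in L_\beta$ with $\norm{A_s}_\beta\le R$ for all $s\ge0$. For every $\kappa\ge\beta$, problem \eqref{e:half} has exactly one solution, and
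\[
-v'(0)=\kappa+\cL_\kappa A_0 .
\]
\end{proposition}

\begin{proof}
\emph{The fixed point.} Let $X$ be the set of continuous maps $F:[0,\infty)\to L_\beta$ with $\norm{F}:=\sup_s\norm{F_s}_\beta\le R$. It is complete for the distance $\norm{F-G}$. For $F\in X$ put
\[
(\Psi F)_s:=Q_s-\int_0^\infty\tau_y(F_{s+y}*F_{s+y})\,dy .
\]
Translations are continuous in $L^1$, so $Q_s$ is continuous in $s$ and the integrand is continuous in $(s,y)$, with values in $L_\beta$. By \eqref{e:algebra} the integrand has norm at most $R^2e^{-2\beta y}$. Hence the integral converges in $L_\beta$, and $\Psi F$ is continuous. Since $f*f-g*g=(f-g)*(f+g)$, for $F,G\in X$ we get
\[
\norm{\Psi F}\le\frac R2+\frac{R^2}{2\beta}\le R,\qquad \norm{\Psi F-\Psi G}\le\frac R\beta\,\norm{F-G}.
\]
Thus $\Psi$ is a contraction of $X$. Let $A$ be its fixed point.

\emph{The solution.} Fix $\kappa\ge\beta$ and set $w(s):=\cL_\kappa A_s$, so that $|w|\le R<\kappa$. Applying $\cL_\kappa$ to \eqref{e:A} and using \eqref{e:laplace}, we find
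\[
w(s)=\int_s^\infty e^{-2\kappa(y-s)}\big(Q(y)-w(y)^2\big)\,dy .
\]
So $w$ is locally absolutely continuous on $[0,\infty)$ and solves the Riccati equation $w'=2\kappa w+w^2-Q$. The function
\[
v(s):=\exp\Big(-\int_0^s\big(\kappa+w(y)\big)\,dy\Big)
\]
therefore satisfies $v''=\big((\kappa+w)^2-w'\big)v=(\kappa^2+Q)v$. Moreover $v(0)=1$ and $0<v(s)\le e^{-(\kappa-R)s}$. Hence $v$ solves \eqref{e:half}, and $-v'(0)=\kappa+w(0)$.

\emph{Uniqueness.} Any solution of the differential equation with value $1$ at $0$ has the form $v+c\tilde v$, where $\tilde v(s):=v(s)\int_0^sv(y)^{-2}\,dy$. For $0\le y\le s$ we have $v(y)\le1$ and $v(s)/v(y)\ge e^{-2\kappa(s-y)}$. It follows that $\tilde v(s)\ge(1-e^{-2\kappa s})/(2\kappa)$. Thus $\tilde v\notin L^2(0,\infty)$, and \eqref{e:half} forces $c=0$.
\end{proof}

\begin{remark}
The constant $2$ in \eqref{e:small} cannot be lowered. For $V=-c|x|^{-2}$ with $c>0$ we have $Q=-c$, and \eqref{e:small} can be met exactly when $\beta>\sqrt c$. On the other hand, \eqref{e:half} has no solution for $0<\kappa\le\sqrt c$.
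\end{remark}

\subsection{From the amplitude to the Born approximation}

\begin{proof}[Proof of existence in Theorem~\ref{t:existence}(i)]
We first check that \eqref{e:small} holds, for a suitable $R$, whenever $\beta>\beta_V$. Let $\mu:=\norm{V}_{\cV_d}/\omega$, so that \eqref{e:beta} reads $\beta_V=\max(\sqrt{24\mu},\,6e\mu)$. By \eqref{e:change} with $k=-\nu$, the integral of $|Q|$ over each interval $[j\log2,(j+1)\log2]$ is at most $\mu$. Its integral over any interval of length $1/2$ is then at most $2\mu$, and so
\[
2\norm{Q_s}_\beta\le4\mu\sum_{j=0}^\infty e^{-\beta j}\le4\mu+\frac{4\mu}{\beta}\le\frac\beta4+\frac\beta6 .
\]
We may thus take $R=\beta/2$.

Now apply Proposition~\ref{p:A} with $\beta:=k_0+\nu>\beta_V$, and define
\begin{equation}\label{e:VB}
\ve(x):=|x|^{-2}A_0(-\log|x|),\qquad\text{that is,}\qquad(\ve)^\flat=A_0 .
\end{equation}
By \eqref{e:change}, the norm of $\ve$ in $L^1(\IB^d,|x|^{2k_0}dx)$ is $\omega\norm{A_0}_\beta<\infty$. For $k\ge k_0$ we have $\kappa=k+\nu\ge\beta$. Hence \eqref{e:radial} has exactly one solution, and
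\[
\lambda_k[V]=-\nu-v'(0)=k+\cL_\kappa A_0=k+\sigma_k[\ve].\qedhere
\]
\end{proof}

\section{Regularization and uniqueness}\label{s:reg}

The rest of Theorem~\ref{t:existence} is linear. We regularize $\ve$ by the classical subtraction of a Taylor polynomial \cite{GS64}. Uniqueness comes from the next formula, which is found in \cite{BCMM22} for functions and in \cite{DMMN24} for distributions.

\begin{lemma}\label{l:fourier}
If $f\in\cE'(\R^d)$ is radial, then $\widehat f(\xi):=\langle f,e^{-ix\cdot\xi}\rangle$ is given by
\[
\widehat f(\xi)=2\pi^{d/2}\sum_{k=0}^\infty\frac{(-1)^k}{k!\,\Gamma(k+d/2)}\Big(\frac{|\xi|}2\Big)^{2k}\sigma_k[f].
\]
In particular, $f=0$ if all its moments vanish.
\end{lemma}

\begin{proof}
As $f$ is radial, we may replace $e^{-ix\cdot\xi}$ by its average over rotations. This average is the Bessel series
\[
\Gamma(d/2)\sum_{k=0}^\infty\frac{(-1)^k}{k!\,\Gamma(k+d/2)}\Big(\frac{|\xi|}{2}\Big)^{2k}|x|^{2k},
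\]
which converges in $C^\infty(\R^d)$ as a function of $x$. Apply $f$ term by term and use $\omega\,\Gamma(d/2)=2\pi^{d/2}$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:existence}]
Uniqueness in ii) is immediate from Lemma~\ref{l:fourier}. For i), let $F$ be the difference of two solutions. If $n\in\N_0$ is large, then $|x|^{2n}F$ is integrable and all its moments vanish, so $F=0$ by the same lemma.

To construct $\ve_r$, let $n:=\max(k_0,0)$. For $\varphi\in C^\infty(\R^d)$ let $T\varphi$ be the sum of the terms of degree less than $2n$ in its Taylor expansion at $0$. Let $c_j$ be the positive constant $\Delta^j|x|^{2j}$, and define
\begin{equation}\label{e:reg}
\langle\ve_r,\varphi\rangle:=\int_{\IB^d}\ve\,(\varphi-T\varphi)\,dx+\omega\sum_{0\le j<n}\big(\lambda_j[V]-j\big)\frac{\Delta^j\varphi(0)}{c_j}.
\end{equation}
On the ball we have $|\varphi-T\varphi|\le C\norm{\varphi}_{C^{2n}(\overline{\IB^d})}|x|^{2n}$, and $|x|^{2n}\ve$ is integrable. So \eqref{e:reg} defines a compactly supported distribution. It is radial because $T$ and $\Delta$ commute with rotations.

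If $\varphi$ vanishes near $0$, then \eqref{e:reg} reduces to $\int_{\IB^d}\ve\varphi\,dx$. Hence $\ve_r=\ve$ on $\IB^d\setminus\{0\}$. Also, if $\chi\in C_c^\infty(\IB^d)$ is radial and equal to $1$ near $0$, then
\[
\ve_r=\chi\ve_r+(1-\chi)\ve\in\cE'(\IB^d)+L^1_\rad(\IB^d).
\]

Finally, take $\varphi=|x|^{2k}$, for which $\Delta^j\varphi(0)=0$ unless $j=k$. If $k<n$, then $T\varphi=\varphi$ and only the term $j=k$ of \eqref{e:reg} survives. If $k\ge n$, then $T\varphi=0$, the sum vanishes, and i) applies. In both cases $\sigma_k[\ve_r]=\lambda_k[V]-k$.
\end{proof}

\begin{remark}\label{r:beta}
The uniqueness argument uses only the moments with $k$ large. Consequently, \eqref{e:VB} gives the same function $\ve$ for every pair $\beta,R$ that satisfies \eqref{e:small}.
\end{remark}

\section{Stability}\label{s:stability}

\subsection{Stability of the amplitude}
Gr\"onwall's inequality is applied to the $A$-equation in \cite[Section~7]{Sim99} and \cite[Section~5]{DMMN24}. There $Q$ is recovered afterwards as a boundary value of the amplitude, and in \cite{DMMN24} this last step produces the H\"older exponent. We avoid it by including the part of $Q$ that has already been recovered in the unknown. For $0<a<\infty$ write $\norm{f}_{\beta,a}:=\norm{\one_{(0,a)}f}_\beta$.

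\begin{proposition}\label{p:stab}
Let $Q^1,Q^2$ satisfy \eqref{e:small} with the same $\beta$ and $R$, and let $A^1,A^2$ be given by Proposition~\ref{p:A}. Then, for $0<a<\infty$,
\[
e^{-2Ra}\norm{A^1_0-A^2_0}_{\beta,a}\le\norm{Q^1-Q^2}_{\beta,a}\le e^{2Ra}\norm{A^1_0-A^2_0}_{\beta,a}.
\]
\end{proposition}

\begin{proof}
Applying $\tau_s$ to \eqref{e:A} gives
\[
P^j_s:=\one_{(0,s)}Q^j+\tau_sA^j_s=Q^j-\int_s^\infty\tau_y(A^j_y*A^j_y)\,dy .
\]
Thus $s\mapsto P^j_s$ is a $C^1$ path in $L_\beta$, with $P^j_0=A^j_0$ and with $P^j_a=Q^j$ on $(0,a)$. The difference $D_s:=P^1_s-P^2_s$ satisfies
\[
\frac{d}{ds}D_s=\big(\tau_s(A^1_s-A^2_s)\big)*(A^1_s+A^2_s)=\big(\one_{(s,\infty)}D_s\big)*(A^1_s+A^2_s).
\]
The restriction of $f*g$ to $(0,a)$ depends on $f$ only through its restriction to $(0,a)$, so $\norm{f*g}_{\beta,a}\le\norm{f}_{\beta,a}\norm{g}_\beta$. The Lipschitz function $h(s):=\norm{D_s}_{\beta,a}$ therefore satisfies $|h'|\le2Rh$ almost everywhere. It follows that $e^{-2Ra}h(0)\le h(a)\le e^{2Ra}h(0)$, which is the claim.
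\end{proof}

\subsection{Stability of the Born approximation}
Let $V_1,V_2\in\cV_d$ be such that both $Q^j=V_j^\flat$ satisfy \eqref{e:small}. We use Proposition~\ref{p:stab} with $a=-\log b$, together with \eqref{e:change} and Remark~\ref{r:beta}. In terms of the norm $[F]_b:=\int_{U_b}|F|\,|x|^{2\beta+2-d}\,dx$, the result is
\begin{equation}\label{e:ball}
b^{2R}\,[\ve_1-\ve_2]_b\le[V_1-V_2]_b\le b^{-2R}\,[\ve_1-\ve_2]_b,\qquad0<b<1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:uniqueness}]
Use \eqref{e:ball} with $\beta>\max(\beta_{V_1},\beta_{V_2})$ and $R=\beta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:local}]
By Theorem~\ref{t:uniqueness}, replacing $V_j$ by $\one_{U_b}V_j$ does not change $\ve_j$ on $U_b$. After this replacement, \eqref{e:change} gives $\norm{Q^j}_{L^1(0,\infty)}\le m:=b^{2-d}N/\omega$. So \eqref{e:small} holds with $R=2m$ and $\beta=3m$. The weight in $[\,\cdot\,]_b$ is bounded above and below on $U_b$ by positive constants depending only on $d,N,b$, and the theorem follows from \eqref{e:ball}.
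\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:global}]
Put
\[
\theta:=\frac1\omega\int_{\IB^d}|x|^{(2-d)p'}\,dx=\frac{p-1}{2p-d}\ge\frac12 .
\]
Then \eqref{e:apriori} reads $\omega^{-1/p}\norm{V_j}_{L^p}<M/(8\theta)$. By \eqref{e:change} and H\"older's inequality,
\[
\norm{Q^j}_{L^1(0,\infty)}\le\omega^{-1/p}\theta^{1/p'}\norm{V_j}_{L^p}<\frac M8\,\theta^{-1/p}<\frac M4 .
\]
Hence $V_j\in\cV_d$, and \eqref{e:small} holds for both potentials with $\beta=M/2$ and some $R<M/2$. The integral in the statement is $\varepsilon:=\omega\norm{A^1_0-A^2_0}_\beta$, which is finite.

Let $0<b<1$. Since $|x|^{M+2-d}\ge b^M$ on $U_b$, estimate \eqref{e:ball} gives $\norm{V_1-V_2}_{L^1(U_b)}\le b^{-2M}\varepsilon$. Using H\"older's inequality and \eqref{e:apriori} on $\{|x|\le b\}$, we obtain
\[
\norm{V_1-V_2}_{L^1(\IB^d)}\le b^{-2M}\varepsilon+C_{d,M,p}\,b^{d/p'} .
\]
If $0<\varepsilon<1$, choose $b=\varepsilon^{1/(2M+d/p')}$, so that both terms are constant multiples of $\varepsilon^\alpha$. If $\varepsilon=0$, let $b\to0$. If $\varepsilon\ge1$, the estimate follows directly from \eqref{e:apriori}.
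\end{proof}

\end{document}
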